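# A simpler proof of Takagi's classification of $\mathbb Q$-Fano 3-folds with Gorenstein index 2 and Fano index $\frac12$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi classified the Sarkisov links that start by blowing up a suitable index 2 point of a $\mathbb Q$-factorial $\mathbb Q$-Fano 3-fold $X$ with Picard number 1, Gorenstein index 2, Fano index $\frac12$ and $h^0(-K_X)\ge4$. We give a simpler proof of his theorem, including the existence of his examples. Let $Y$ be the blow up and $E$ its exceptional divisor. From one member of $|-K_Y-E|$ we deduce that

1. $-K_Y$ is nef;
2. $E$ has degree 1 on every flopping or flipping curve, and flopping curves avoid the index 2 points;
3. the invariants of a link ending with the contraction of a divisor to a point follow from one equation, without a classification of such contractions.

## 0. Introduction

We first fix the terminology.

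**Definition 0.0.** A normal projective variety $X$ with terminal singularities is *$\mathbb Q$-Fano* if $-K_X$ is ample, and *weak $\mathbb Q$-Fano* if $-K_X$ is nef and big. Its *Gorenstein index* $I(X)$ is the least $I>0$ such that $IK_X$ is Cartier. The *Fano index* $F(X)$ of a $\mathbb Q$-Fano variety is the largest rational number $r$ such that $-K_X\equiv rH$ with $H$ Cartier.

Smooth Fano 3-folds were classified by Fano, Iskovskikh, Shokurov, Fujita, Mori and Mukai. For singular ones with $F(X)>1$, the classification is due to Fujita [Fu] and Shin [Sh] in the Gorenstein case, and to Sano [Sa] and Campana–Flenner [CF] otherwise. Takagi [Ta1], [Ta2] treated the case $I(X)=2$, $F(X)=\frac12$, and later studied higher Gorenstein indices [Ta3].

His method extends that of Takeuchi [Tk]. One blows up a point by $f:Y\to X$ and follows the other extremal ray of $Y$. This gives a diagram

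$$X\xleftarrow{\ f\ }Y\dashrightarrow Y'\xrightarrow{\ f'\ }X',\tag{0.1}$$

in which the middle map is an isomorphism in codimension 1 and $f'$ is an extremal contraction that is not small. One then compares intersection numbers on the two sides. We reprove the main theorem of [Ta1].

**Main Theorem (Takagi).** *Let $X$ be a $\mathbb Q$-factorial $\mathbb Q$-Fano 3-fold such that*

1. *$\rho(X)=1$;*
2. *$I(X)=2$;*
3. *$F(X)=\frac12$;*
4. *$h^0(-K_X)\ge4$;*
5. *$X$ has a point $P$ analytically isomorphic to $\{x_1x_2+p(x_3^2,x_4)=0\}/\mathbb Z_2(1,1,1,0)$, where the power series $p$ in two variables has order 1.*

*Let $f:Y\to X$ be the blow up of $P$ with weights $\frac12(1,1,1,2)$. Then $Y$ is weak $\mathbb Q$-Fano and the diagram (0.1) exists. Its middle map consists of at most one flop followed by at most one flip. Its invariants form a row of the tables below, and every row marked $\bigcirc$ occurs.*

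**Notation for the tables.** We write $E$ for the exceptional divisor of $f$ and for its strict transforms.

- $h=h^0(-K_X)$, and $N=\operatorname{aw}(X)$ is the total axial weight (see 1.1).
- $e$ is the decrease of $E^3$ under the flop, and $n$ is the total axial weight on the flipping curves. Each is 0 if that step is absent.
- $G$ is the exceptional divisor $E'$ of $f'$ if $f'$ is birational, and otherwise the pull back $L$ of the ample generator of $\operatorname{Pic}X'$. We write $G\equiv z(-K_{Y'})-uE$.
- The types $\mathrm E_i$ are defined in 2.0. For type $\mathrm E_1$ we put $C=f'(E')$ and $l_C=-K_{X'}\cdot C$.
- "Conic" means a conic bundle with discriminant $\Delta$, whose degree is taken against the ample generator of $\operatorname{Pic}X'$. "dP" means a del Pezzo fibration over $\mathbb P^1$ with general fiber $F$.
- $Q_3$ is the smooth quadric 3-fold, and $\mathbb F_{2,0}$ is the quadric cone in $\mathbb P^3$.
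- $B_i$ and $V_{2i}$ are $\mathbb Q$-factorial terminal Gorenstein Fano 3-folds with $\rho=1$. They have Fano index 2 and 1, and anticanonical degree $8i$ and $2i$, respectively. The 3-folds [2], [3], [5] of Sano's list are described in 1.3.

**$h=4$**

| | $(-K_X)^3$ | $N$ | $e$ | $n$ | $z,u$ | $f'$, $X'$ |
|---|---|---|---|---|---|---|
| ◯ | 5/2 | 1 | 15 | 0 | 1, 1 | $\mathrm E_5$, $(-K_{X'})^3=5/2$, $I(X')=2$ |
| | 5/2 | 1 | 0 | 0 | 1, 2 | crepant divisorial, $(-K_{X'})^3=2$, $I(X')=1$ |
| ◯ | 3 | 2 | 12 | 0 | 1, 1 | $\mathrm E_9$, $V_4$ |
| | 7/2 | 3 | 10 | 0 | 1, 1 | $\mathrm E_1$, $V_6$, $l_C=1$ |
| | 4 | 4 | 8 | 0 | 1, 1 | $\mathrm E_1$, $V_8$, $l_C=2$ |
| | 4 | 4 | 9 | 3 | 1, 1 | $\mathrm E_2$, $V_{10}$ |
| | 9/2 | 5 | 6 | 0 | 1, 1 | $\mathrm E_1$, $V_{10}$, $l_C=3$ |
| | 9/2 | 5 | 8 | 3 | 1, 1 | $\mathrm E_6$, $V_{16}$ |
| | 9/2 | 5 | 9 | 0 | 2, 2 | dP, $\deg F=6$ |
| | 5 | 6 | 4 | 0 | 1, 1 | $\mathrm E_1$, $V_{12}$, $l_C=4$ |

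**$h=5$**

| | $(-K_X)^3$ | $N$ | $e$ | $n$ | $z,u$ | $f'$, $X'$ |
|---|---|---|---|---|---|---|
| ◯ | 9/2 | 1 | 9 | 0 | 1, 1 | dP, $\deg F=3$ |
| | 5 | 2 | 8 | 1 | 1, 1 | dP, $\deg F=4$ |
| | 11/2 | 3 | 7 | 2 | 1, 1 | dP, $\deg F=5$ |
| | 6 | 4 | 6 | 3 | 1, 1 | dP, $\deg F=6$ |
| | $(11+n)/2$ | $n+3$ | $8-n$ | $0,\dots,4$ | 2, 2 | conic, $\mathbb F_{2,0}$, $\deg\Delta=8-2n$ |

**$h=6$**

| | $(-K_X)^3$ | $N$ | $e$ | $n$ | $z,u$ | $f'$, $X'$ |
|---|---|---|---|---|---|---|
| ◯ | 13/2 | 1 | 7 | 0 | 1, 1 | conic, $\mathbb P^2$, $\deg\Delta=7$ |
| | $(13+n)/2$ | $n+1$ | $7-n$ | $1,\dots,6$ | 1, 1 | conic, $\mathbb P^2$, $\deg\Delta=7-n$ |
| ◯ | 7 | 2 | 7 | 0 | 4, 5 | $\mathrm E_1$, [5], $l_C=35$ |
| ◯ | 15/2 | 3 | 7 | 0 | 2, 3 | $\mathrm E_1$, [2], $l_C=9$ |
| ◯ | 15/2 | 3 | 6 | 1 | 4, 5 | $\mathrm E_1$, [5], $l_C=30$ |

**$h\ge7$**

| | $h$ | $(-K_X)^3$ | $N$ | $e$ | $n$ | $z,u$ | $f'$, $X'$ |
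|---|---|---|---|---|---|---|---|
| ◯ | 7 | 17/2 | 1 | 6 | 0 | 3, 4 | $\mathrm E_1$, $\mathbb P^3$, $l_C=36$ |
| ◯ | 7 | 9 | 2 | 6 | 0 | 2, 3 | $\mathrm E_1$, [3], $l_C=18$ |
| ◯ | 7 | 9 | 2 | 5 | 1 | 3, 4 | $\mathrm E_1$, $\mathbb P^3$, $l_C=32$ |
| ◯ | 7 | 19/2 | 3 | 5 | 1 | 2, 3 | $\mathrm E_1$, [3], $l_C=15$ |
| ◯ | 7 | 19/2 | 3 | 4 | 2 | 3, 4 | $\mathrm E_1$, $\mathbb P^3$, $l_C=28$ |
| ◯ | 8 | 21/2 | 1 | 6 | 0 | 1, 2 | $\mathrm E_1$, $B_3$, $l_C=6$ |
| ◯ | 8 | 21/2 | 1 | 5 | 0 | 2, 3 | $\mathrm E_1$, $Q_3$, $l_C=27$ |
| ◯ | 8 | 11 | 2 | 4 | 1 | 2, 3 | $\mathrm E_1$, $Q_3$, $l_C=24$ |
| | 8 | 23/2 | 3 | 3 | 2 | 2, 3 | $\mathrm E_1$, $Q_3$, $l_C=21$ |
| ◯ | 9 | 25/2 | 1 | 5 | 0 | 1, 2 | $\mathrm E_1$, $B_4$, $l_C=10$ |
| ◯ | 10 | 29/2 | 1 | 4 | 0 | 1, 2 | $\mathrm E_1$, $B_5$, $l_C=14$ |
| | 10 | 29/2 | 1 | 6 | 0 | 1, 2 | conic, $\mathbb P^2$, $\deg\Delta=0$ |
| ◯ | 10 | 15 | 2 | 3 | 1 | 1, 2 | $\mathrm E_1$, $B_5$, $l_C=12$ |

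**Remark.** The table for $h=4$ differs in four rows from the one in the introduction of [Ta1].

1. The $\mathrm E_9$ row has $n=0$, as in [Ta1, Theorem 5.0].
2. The crepant row has $u=2$, again as in that theorem. It has no flop, so $e=0$.
3. The $\mathrm E_6$ row has $e=8$. The printed value 12 is incompatible with $E'^3=\frac12$.
4. We omit the row with $N=6$ and $\deg F=8$, because the proof excludes it.

All comparisons refer to the preprint [Ta1]. We claim no priority over its published version [Ta2] for corrections or exclusions.

Here is what becomes simpler. Put $D=-K_Y-E$.

- In [Ta1], nefness of $-K_Y$ comes from freeness of $|-2K_X|$, which uses Ambro's theorem and two theorems on bicanonical systems. We apply Serre duality once, on a member of $|D|$ (Proposition 3.1).
- Flops and flips are studied there by deformations and local equations, and the flips enter the Diophantine system with unknown multiplicities. We show that $\mathcal O(-E)$ has no cohomology on any small modification of $Y$. This determines the effect of each step before $f'$ is considered (Section 4).
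- The classification of index 2 contractions of a divisor to a point is replaced by one inequality and one equation (Claim 5.1 and Case 2).
- The solutions with $h=4$ and $N\ge7$ are excluded together by a dimension count (Proposition 6.0). We need no deformation theory, no existence theorem for lines, and no classification of non-Gorenstein 3-folds of Fano index 1.

The classification results that we quote are stated in 1.3 and 2.1. They are also inputs of [Ta1]. No result of [Ta1] is assumed.

Several ideas are borrowed. The framework, the inequality $z\le u$ and the construction of the examples of type $\mathrm E_1$ are from [Ta1]. Connectedness of a member of $|D|$ appears in [Ta1, Lemma 6.2], following Reid [Re1], where it is used after the classification. Lemma 1.4 is a computation with Mori's local invariants [Mo3, §2]. The identification of type $\mathrm E_6$ follows Kawakita's use of Riemann–Roch [Kk]. Proposition 6.0 is an elementary form of the rank 2 bundle argument of Lazarsfeld [La] and Mukai [Mu].

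**Notation and Conventions.** We work over $\mathbb C$. A *3-fold* is projective, $\mathbb Q$-factorial and terminal; targets of small or crepant contractions need not be 3-folds in this sense. "Index" alone means Gorenstein index. Divisors are integral Weil divisors. Linear and numerical equivalence are written $\sim$ and $\equiv$. A divisor keeps its name under an isomorphism in codimension 1.

## 1. Preliminaries

We use the cone and contraction theorems, and the existence of flips and flops, as in [KM2].

**Theorem 1.0.** *Let $B$ be a divisor on a 3-fold $W$, and let $g:W\to Z$ be a contraction onto a normal projective variety.*

1. *(Vanishing) If $B-K_W$ is $g$-nef and $g$-big, then $R^ig_*\mathcal O(B)=0$ for $i>0$.*
2. *(Duality) The sheaf $\mathcal O(B)$ is Cohen–Macaulay, and $H^i(B)$ is dual to $H^{3-i}(K_W-B)$. Effective divisors are Cohen–Macaulay schemes.*
3. *(Descent) Suppose that $-K_W$ is $g$-nef and $g$-big, and that $B$ is numerically $g$-trivial. If $B$ is Cartier over an open set $U\subset Z$, then over $U$ the sheaf $\mathcal O(B)$ is the pull back of a line bundle.*
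4. *(Adjunction) If $B$ is prime and $\tilde B$ is the minimal resolution of its normalization, then $(K_W+B)|_{\tilde B}-K_{\tilde B}$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor.*

*Proof.* See [KMM, 1-2-5] for (1), [KM2, 5.25, 5.27] for (2), and [KM2, 3.24] for (3). Part (4) holds because the conductor is effective and the resolution is minimal. ∎

**Proposition 1.1.** *An index 2 point of a 3-fold $W$ is analytically $\{\phi=0\}/\mathbb Z_2(1,1,1,0)$ with $\phi$ invariant. Near such a point, every divisor is linearly equivalent to $0$ or to $K_W$. At a Gorenstein point, every divisor is Cartier.*

*Proof.* See [Mo2] and [Ka, Lemma 5.1]. ∎

The *axial weight* of such a point is the order of $\phi(0,0,0,x_4)$. It equals the number of $\frac12(1,1,1)$-points in a general deformation. We write $\operatorname{aw}(W)$ for the sum of the axial weights.

**Theorem 1.2 (Riemann–Roch).** *Let $W$ have index $\le2$, and let $N_B$ be the total axial weight of the points where $B$ is not Cartier. Then*

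$$\chi(B)=\chi(\mathcal O_W)+\tfrac1{12}B(B-K_W)(2B-K_W)+\tfrac1{12}B\cdot c_2-\tfrac18N_B,$$

$$\chi(-K_W)=3\chi(\mathcal O_W)+\tfrac12(-K_W)^3-\tfrac14\operatorname{aw}(W).$$

*Proof.* See [Re2, 10.2, 10.3]. ∎

**Theorem 1.3.** *A $\mathbb Q$-Fano 3-fold $W$ with $\rho=1$, index $\le2$ and $F(W)>1$ is one of the following. Here $H$ is an ample generator of the divisors modulo $\equiv$, and $-K_W\equiv qH$.*

| $W$ | $q$ | $H^3$ | aw |
|---|---|---|---|
| $\mathbb P^3$ | 4 | 1 | 0 |
| $Q_3$ | 3 | 2 | 0 |
| $B_i$, $1\le i\le5$ | 2 | $i$ | 0 |
| [1]: $(6)\subset\mathbb P(1,1,2,2,3)$ | 3 | 1/2 | 3 |
| [2]: $(4)\subset\mathbb P(1,1,1,2,2)$ | 3 | 1 | 2 |
| [3]: $(3)\subset\mathbb P(1,1,1,1,2)$ | 3 | 3/2 | 1 |
| [5]: $\mathbb P(1,1,1,2)$ | 5 | 1/2 | 1 |

*Proof.* See [Fu] and [Sh] for index 1, and [Sa] for index 2. ∎

**Lemma 1.4.** *Let $W$ have index $\le2$, and let $l\subset W$ be a smooth rational curve through an index 2 point. Put $\omega^0=(\omega_W\otimes\mathcal O_l)/\mathrm{torsion}$ and $\mathcal C=(I_l/I_l^2)/\mathrm{torsion}$. There is an integer $\nu\ge1$ such that*

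$$\deg\omega^0=K_W\cdot l-\tfrac\nu2,\qquad \deg\mathcal C\le2+K_W\cdot l-\tfrac{3\nu}2 .$$

*Proof.* At an index 2 point $Q\in l$ use the coordinates of 1.1. Let $\nu_Q\ge1$ be the least order of vanishing on $l$ of the functions $x_ix_j$ with $i,j\le3$. Put $\nu=\sum\nu_Q$.

Near $Q$, the sheaf $\omega_W$ is generated by $x_1\Omega,x_2\Omega,x_3\Omega$, where $\Omega$ is the residue form of $\{\phi=0\}$. Hence $(\omega^0)^{\otimes2}\to\mathcal O_l(2K_W)$ vanishes to order $\nu_Q$ at $Q$. This gives the equality.

Now consider the map

$$\det\mathcal C\otimes\omega_l\to\omega^0,\qquad (a\wedge b)\otimes dc\mapsto da\wedge db\wedge dc .$$

It is generically an isomorphism. Near $Q$ we have $da\wedge db\wedge dc=\pm J\Omega$, where $J$ is the Jacobian determinant of the invariant functions $\phi,a,b,c$. Three of its columns are anti-invariant, so $J\in(x_1,x_2,x_3)^3$. The map therefore vanishes to order at least $\nu_Q$ at $Q$, and $\deg\mathcal C-2\le\deg\omega^0-\nu$. ∎

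## 2. Extremal contractions from 3-folds of index at most 2

**Definition 2.0.** We keep the names of [Ta1] for the $K$-negative divisorial contractions that occur.

- $\mathrm E_1$: a divisor is contracted to a curve.
- $\mathrm E_2$: the blow up of a smooth point.
- $\mathrm E_5$: the blow up of a $\frac12(1,1,1)$-point.
- $\mathrm E_6$: the blow up of a smooth point with weights $(1,1,2)$.
- $\mathrm E_9$: a divisor $E'$ containing an index 2 point, with discrepancy 1 and $E'^3=\frac32$, is contracted to a singular Gorenstein point.

**Theorem 2.1.** *Let $W$ have index $\le2$, and let $g:W\to Z$ contract a $K_W$-negative extremal ray.*

1. *If $g$ is small, then $-K_W\cdot l=\frac12$ for each flipping curve $l$, and the flip is Gorenstein along the flipped curves.*
2. *Suppose that $W$ is Gorenstein. A contraction of a divisor to a point with discrepancy $2$ or $\frac12$ has type $\mathrm E_2$ or $\mathrm E_5$, respectively. If $\dim Z=2$, then $Z$ is smooth and $g$ is an ordinary conic bundle.*
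3. *Suppose that $\dim Z=2$. Every singular point of $Z$ is an ordinary double point. The reduced fiber over it is an irreducible curve with $-K_W\cdot l=1$, and its axial weights add up to 2. Moreover $-4K_Z\equiv g_*(K_W^2)+\Delta$.*
4. *A del Pezzo surface with $\rho=1$ and at most ordinary double points is $\mathbb P^2$ or $\mathbb F_{2,0}$.*

*Proof.* See [KM1, Theorem 4.2] for (1), and [Mo1], [Cu] for (2). For (3) see [Pr], or [MP, I, Theorem 1.2 and II, Theorem 1.3]; its last formula is the usual one for conic bundles. For (4) see [MZ]. ∎

**Lemma 2.2.** *If $g$ has type $\mathrm E_1$, then a contracted curve $l$ through an index 2 point has $-K_W\cdot l=\frac12$.*

*Proof.* We have $R^1g_*\mathcal O_W=R^1g_*\omega_W=0$, and the fibers have dimension $\le1$. Hence $l\simeq\mathbb P^1$ and $H^1(\omega^0)=0$. Lemma 1.4 gives $-1\le K_W\cdot l-\frac\nu2$, and the claim follows. ∎

## 3. The blow up is a weak $\mathbb Q$-Fano 3-fold

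Let $X$ be as in the Main Theorem. The invariants of $\mathbb Z_2(1,1,1,0)$ are generated by monomials of weight 1. So $f$ is the blow up of the maximal ideal of $P$, and we may change coordinates to make the equation

$$x_1x_2+x_3^2+x_4^k=0,\qquad k\ge1 .$$

The charts show that $E$ is Cartier, with $E\simeq\mathbb P^2$ for $k=1$ and $E\simeq\mathbb P(1,1,4)$ for $k\ge2$. The 3-fold $Y$ is smooth along $E$, except that for $k\ge2$ it has one point of the same form with $k-1$ in place of $k$. Thus $Y$ has index $\le2$, $\rho(Y)=2$ and $\operatorname{aw}(Y)=N-1$. Also $K_Y=f^*K_X+\frac12E$ and $E^3=4$.

Put

$$A=-K_Y,\qquad D=A-E,\qquad M=2A-E=A+D .$$

Vanishing and Riemann–Roch give $(-K_X)^3=2h-6+\frac N2$. Hence

$$A^3=2h-6+\tfrac{N-1}2,\qquad A^2E=1,\qquad AE^2=-2,\qquad E^3=4.\tag{3.1}$$

Near $P$, sections of $A$ and $D$ are the anti-invariant functions of weight $\ge\frac12$ and $\ge\frac32$. Sections of $2A$ and $M$ are the invariant functions of weight $\ge1$ and $\ge2$. There are three monomials of weight $\frac12$, and seven of weight 1 with one relation. Therefore

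$$h^0(A)=h,\qquad h^0(D)\ge h-3\ge1,\qquad h^0(2A)-h^0(M)\le6.\tag{3.2}$$

**Lemma 3.0.** *Every divisor on $X$ is numerically an integer multiple of $-K_X$. Every member of $|-K_X|$ is prime. Every member of $|D|$ has the form*

$$\Sigma=T+(j-1)E,\qquad T\ne E\ \text{prime},\quad j\ge1 .$$

*Proof.* Twice any divisor is Cartier, and $-2K_X$ generates the Cartier divisors modulo $\equiv$. This proves the first two assertions. For the third, note that $f_*\Sigma\in|-K_X|$. ∎

**Proposition 3.1.** *The divisor $A$ is nef and big.*

*Proof.* Since $A^3>0$, it is enough to prove nefness. Suppose that $A\cdot\Gamma<0$ for an integral curve $\Gamma$. Then $\Gamma\not\subset E$. The Cartier divisor $2A+E=f^*(-2K_X)$ is positive on $\Gamma$ and the Cartier divisor $2A$ is negative on it, so $E\cdot\Gamma\ge2$. Take $\Sigma$ as in Lemma 3.0. Since $T\sim A-jE$ is negative on $\Gamma$, we have $\Gamma\subset T$.

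The surface $\Sigma$ is Cohen–Macaulay, with invertible dualizing sheaf $\omega_\Sigma=\mathcal O_\Sigma(-E)$. We have $H^1(\mathcal O_Y(-E))=0$ because $E$ is integral, and $H^2(\omega_Y)=0$. So the sequence

$$0\to\omega_Y\to\mathcal O_Y(-E)\to\omega_\Sigma\to0$$

gives $H^1(\omega_\Sigma)=0$. But $H^1(\omega_\Sigma|_\Gamma)\ne0$, since this line bundle has degree $\le-2$. Hence $H^2(I_\Gamma\,\omega_\Sigma)\to H^2(\omega_\Sigma)$ is not injective. Dually,

$$H^0(\mathcal O_\Sigma)\to\operatorname{Hom}(I_\Gamma,\mathcal O_\Sigma)$$

is not surjective. So there is a regular function $\varphi$ on $\Sigma\setminus\Gamma$ that does not extend to $\Sigma$.

If $\varphi$ were constant on $T\setminus\Gamma$, it would extend over $\Sigma\setminus E=T\setminus E$. It would then be regular outside the finite set $\Gamma\cap E$, and hence everywhere, since $\Sigma$ is Cohen–Macaulay.

Thus $\varphi$ is a nonconstant rational function on the normalization of $T$, with poles only over $\Gamma$. The degree of $A$ on its polar divisor is negative. That divisor is linearly equivalent to a general level curve of $\varphi$. On such a curve $A$ has nonnegative degree, because some member of $|A|$ does not contain $T$. This is a contradiction. ∎

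## 4. Takeuchi's method: the flop and the flip

A *model* is a 3-fold $W$ isomorphic to $Y$ in codimension 1. It satisfies $H^i(\mathcal O_W)=0$ for $i>0$. Numerical equivalence is therefore $\mathbb Q$-linear equivalence, and is the same on all models. The classes $A$ and $E$ form a basis.

**Lemma 4.0.** *On every model, all cohomology groups of $\mathcal O(-E)$ and $\mathcal O(-D)$ vanish.*

*Proof.* The two sheaves are Serre dual, so it is enough to treat $H^0$ and $H^1$ of each. Both groups vanish for the ideal sheaf of a prime divisor, in particular for $\mathcal O(-E)$ and $\mathcal O(-T)$. Since $D\sim T+(j-1)E$, it remains to show that

$$\mathcal O(-T-iE)/\mathcal O(-T-(i+1)E),\qquad 0\le i\le j-2,$$

has no sections. This sheaf is torsion free of rank 1 on $E$. A power of a nonzero section would give $H\cdot E\cdot(T+iE)\le0$ for $H$ ample.

On the other hand, $j(T+iE)\sim(j-i)T+iA$. We have $H\cdot E\cdot A\ge0$, since $A$ is semiample on $Y$ and so has a multiple without fixed components. The anticanonical divisor $T+jE$ is connected because $H^1(\omega_W)=0$. So $T$ meets $E$, and $H\cdot E\cdot T>0$. Hence $H\cdot E\cdot(T+iE)>0$. ∎

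**Proposition 4.1.** *Let $W$ be a model of index $\le2$ on which $E$ is Cartier. Let $R$ be a flopping or flipping ray with $E\cdot R>0$, and let $W\xrightarrow{g}Z\xleftarrow{g^+}W^+$ be its flop or flip.*

1. *Every curve $l$ in $R$ is smooth and rational, with $E\cdot l=1$.*
2. *For a flop, $W$ is Gorenstein along the flopping curves and $R^1g^+_*\mathcal O(E)=0$. The numbers $\operatorname{aw}$, $A^3$, $A^2E$, $AE^2$ do not change.*
3. *For a flip, $M\cdot R=0$. If $n$ is the total axial weight on the flipping curves, then $\operatorname{aw}$, $A^3$, $A^2E$, $AE^2$, $E^3$ decrease by $n$, $\frac n2$, $n$, $2n$, $4n$.*
4. *In both cases $W^+$ has index $\le2$, and $E$ is Cartier on it.*

*Proof.* We have $A\cdot l\in\{0,\frac12\}$ by 2.1(1), and $E\cdot l\ge1$. So $D\cdot R<0$. Thus $-D-K_W=E$ is $g$-ample and $-E-K_{W^+}=D$ is $g^+$-ample. Vanishing gives

$$R^1g_*\mathcal O(-D)=0,\qquad R^1g^+_*\mathcal O(-E)=0 .$$

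For any divisor $B$ we have $g_*\mathcal O(B)=g^+_*\mathcal O(B)$, and therefore

$$\chi(W,B)+\operatorname{length}R^1g_*\mathcal O(B)=\chi(W^+,B)+\operatorname{length}R^1g^+_*\mathcal O(B).\tag{4.1}$$

For $B=-E$ and $B=-D$, both Euler characteristics vanish by Lemma 4.0. We obtain the two opposite vanishings

$$R^1g_*\mathcal O(-E)=0,\qquad R^1g^+_*\mathcal O(-D)=0.\tag{4.2}$$

(1) By (4.2), $H^1(\mathcal O_\Gamma(-E))=0$ for every subscheme $\Gamma$ supported on $l$. For $\Gamma=l$ this gives $1-p_a(l)-E\cdot l\ge0$, which proves (1).

(2) Take $\Gamma$ defined by $I_l^2$. Since $H^0(\mathcal O_l(-1))=0$, we get $H^1(\mathcal C(-1))=0$, and so $\deg\mathcal C\ge0$. Suppose that $l$ contains an index 2 point. As $K_W\cdot l=0$, the equality in Lemma 1.4 makes $\nu$ even. The inequality then gives $\deg\mathcal C\le-1$, a contradiction.

So $A$ is Cartier near the flopping curves, and by descent it is Cartier near their images in $Z$. Hence $W^+$ is Gorenstein along the flopped curves. Since $E=A-D$, (4.2) gives $R^1g^+_*\mathcal O(E)=0$. Finally, an intersection number is unchanged when one factor comes from $Z$, and $A$ does.

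(3) We have $M\cdot l=1-1=0$, so $M$ comes from a Cartier divisor on $Z$. Since $A=M-D$, (4.2) gives $R^1g^+_*\mathcal O(A)=0$. Also $R^1g_*\mathcal O(A)=0$ by vanishing. So $\chi(A)$ is unchanged, by (4.1).

By 2.1(1), aw decreases by $n$. Riemann–Roch then shows that $A^3$ decreases by $\frac n2$. The other formulas follow from $E=2A-M$, because products containing $M$ are unchanged.

(4) In both cases $W^+$ is Gorenstein along the new curves. Apply 1.1. ∎

We can now construct (0.1). On each model reached, $E$ is effective and is negative on the ray we came from. It is therefore positive on the other ray.

On $Y$, the other ray is contractible and $K$-nonpositive by Proposition 3.1. After a flop or a flip, the other ray is $K$-negative, since $K$ is not nef. Thus a flop or a crepant divisorial contraction can occur only at the first step. There is at most one flip, since $M$ cannot be trivial on both rays of a model. This proves the existence of (0.1).

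Put $m=\operatorname{aw}(Y')=N-1-n$. On $Y'$, the divisor $E$ is Cartier, $e$ is an integer, and

$$A^3=2h-6+\tfrac m2,\quad A^2E=1-n,\quad AE^2=-2-2n,\quad E^3=4-e-4n.\tag{4.3}$$

We mostly use the following consequences:

$$w:=AD^2=2h-10+\tfrac m2,\qquad d:=D^2E=9-e-n,\qquad ADE=3+n.\tag{4.4}$$

Since $A=D+E$, we also have $A^2D=w+3+n$ and $D^3=w-d$.

The next lemma deals with possible torsion in the class group of $X$.

**Lemma 4.2.** *Every divisor $B$ on a model satisfies $B\equiv aA-bE$ with $a\in\mathbb Z$ and $b\in\frac12\mathbb Z$. If $e\ne0$ or $N\le8$, then $b\in\mathbb Z$.*

*Proof.* By Lemma 3.0 there is an integer $a$ such that $\Theta=f_*(B-aA)\equiv0$. Then $B-aA=f^*\Theta-bE$ with $2b\in\mathbb Z$.

If there is a flop, then $B$ is Cartier along a flopping curve $l$ by 4.1(2), and $b=-B\cdot l$ is an integer.

Suppose that $b\notin\mathbb Z$. Then $\Theta$ is not Cartier, so $h^0(\Theta)=0$. Vanishing and Riemann–Roch give $0=\chi(\Theta)=1-N_\Theta/8$. If $N\le8$, then $\Theta$ is non-Cartier at every index 2 point. So $-K_X+\Theta$ is Cartier, contrary to $F(X)=\frac12$. ∎

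## 5. Solution of the equations

We work on $Y'$. Let $R$ be the ray of $f'$, and recall that $E\cdot R>0$ and $G\equiv zA-uE$.

Pushing forward to $X$ shows that $z$ is a positive integer. Moreover $u\ge z$. Otherwise $G$ would be big, since $A$ is big and $D$ and $E$ are effective. From (4.3) we get

$$c:=A\cdot E\cdot G=z+2u+n(2u-z)>(2+n)u.\tag{5.1}$$

**Claim 5.0.** *If $D\cdot R<0$, then $f'$ is birational, $E'=T$, $(z,u)=(1,j)$, $h^0(D)=1$ and $h=4$.*

*Suppose in addition that $u=1$, and that $e\ne0$ or $N\le8$. Then every divisor on $X'$ is numerically an integer multiple of $-K_{X'}$.*

*Proof.* For every member $T+(j-1)E$ of $|D|$ we have $T\cdot R<0$. So $T=E'$, and this determines $j$. Thus $h^0(D)=1$, and $h=4$ by (3.2). If $u=1$, then $E'\sim A-E$, so both $A$ and $E$ push forward to $-K_{X'}$. Apply Lemma 4.2. ∎

**Claim 5.1.** *If $R$ is $K$-negative and $f'$ contracts a surface to a point, then $u=z$.*

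*Proof.* Represent $G$ by $E'$ or by a general fiber. On $G$ we have $A\equiv tE$ with $t>0$. Since $G\cdot R\le0$, we have $t\le u/z$. Hence

$$\beta:=E^2G=c/t\ge zc/u>0 .$$

On the minimal resolution $\tilde G$ of the normalization of $G$, the divisor $E$ is effective, nef and big. So $H^1(\mathcal O_{\tilde G}(-E))=0$, and $(K_{\tilde G}+E)\cdot E\ge-2$. By adjunction and (5.1),

$$2\ \ge\ (A-E-G)\cdot E\cdot G=(u-1)\beta-(z-1)c\ \ge\ (u-z)\frac cu .$$

If $u>z$, this gives $(u-z)(2+n)<2$. So $u-z=\frac12$ and $n\le1$. Then $e=0$ by Lemma 4.2, and (4.3) gives $\beta=-z(2+2n)-u(4-4n)<0$, a contradiction. ∎

In each of the following cases, $N=m+n+1$ and $(-K_X)^3=2h-6+\frac N2$.

### Case 1. $f'$ has type $\mathrm E_1$

A general fiber $l$ of $E'\to C$ has $A\cdot l=1$ and $E'\cdot l=-1$. So $u(E\cdot l)=z+1$. As $u\ge z$, there are two possibilities.

**(a) $E\cdot l=1$ and $u=z+1$.** Here $A$ and $E$ agree on $R$, so $A$ has integer degree on every contracted curve. By Lemma 2.2, $Y'$ is Gorenstein along $E'$.

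The divisors $D$, $E+E'\equiv zD$ and $A+E'\equiv(z+1)D$ are trivial on $R$. By descent, $X'$ is Gorenstein along $C$, and the divisor $f'(E)$ is Cartier. Put $H=f'_*D$. Then

$$D=f'^*H,\qquad f'(E)\equiv zH,\qquad -K_{X'}\equiv(z+1)H .$$

So $X'$ has index $\le2$, $\operatorname{aw}(X')=m$ and $F(X')>1$. Every divisor on $X'$ pulls back to an integral divisor, so Lemma 4.2 shows that $H$ is not numerically divisible. Thus $(X',H)$ appears in Theorem 1.3, with

$$q=z+1,\qquad d=zH^3,\qquad w=(z+1)H^3 .$$

By (4.4), this determines $h$ and $e+n$.

Relative vanishing gives $\chi(E')=1$ and $\chi(-E')=\chi(I_C)=p_a(C)$. Adding the Riemann–Roch formulas for $\pm E'$ gives $AE'^2=2p_a(C)-2$. Also $l_C=(A+E')\cdot A\cdot E'$. Substituting $E'\equiv zD-E$, we find

$$p_a(C)=\tfrac12z^2w-3z-(z+1)n,\qquad l_C=(z+1)(zw-3-n).$$

The results are as follows.

| $X'$ | $z$ | $h$ | $e+n$ | $p_a(C)$ | $l_C$ |
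|---|---|---|---|---|---|
| $\mathbb P^3$ | 3 | 7 | 6 | $9-4n$ | $36-4n$ |
| $Q_3$ | 2 | 8 | 5 | $6-3n$ | $27-3n$ |
| $B_i$ | 1 | $5+i$ | $9-i$ | $i-3-2n$ | $4i-6-2n$ |
| [1] | 2 | 5 | 8 | $-3-3n$ | $-3n$ |
| [2] | 2 | 6 | 7 | $-3n$ | $9-3n$ |
| [3] | 2 | 7 | 6 | $3-3n$ | $18-3n$ |
| [5] | 4 | 6 | 7 | $8-5n$ | $35-5n$ |

The condition $p_a(C)\ge0$ leaves exactly the fifteen rows of type $\mathrm E_1$ with $h\ge6$.

**(b) $E\cdot l=2$ and $z=u=1$.** By Claim 5.0, $E'\sim D$ and $h=4$, so $w=\frac m2-2$. The Cartier divisor $M=A+E'$ equals $f'^*(-K_{X'})$. Hence $X'$ is Gorenstein. Also $n=0$, since $M$ cannot be trivial on both rays.

By (4.4), $MDA=m-1$ and $MDE=3+d$. The identity $M^2D=0$ then gives $d=2m-5$. Therefore

$$e=14-2m,\qquad l_C=m-1,\qquad(-K_{X'})^3=M^2A=2m+2 .$$

In particular $m\ge2$. If $e=0$ then $N=8$, so the last part of Claim 5.0 always applies, and $X'$ is a $V_{2m+2}$. Proposition 6.0 will show that $m\le5$. This gives the four rows of type $\mathrm E_1$ with $h=4$.

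### Case 2. $f'$ is $K$-negative and contracts $E'$ to a point $Q$

By Claim 5.1, $E'\equiv zD$. By Claim 5.0, $E'\sim D$, $h=4$ and $w=\frac m2-2$.

Let $\alpha>0$ be the discrepancy of $E'$. Then $A+\alpha D=f'^*(-K_{X'})$ is numerically trivial on $E'$. Intersecting it with $DE$ and with $DA$ gives

$$3+n=-\alpha d=-(1+\alpha)w .$$

So $d$ is a negative integer, $m\le3$, and

$$\frac1{|d|}+\frac1{3+n}=\frac2{4-m}.\tag{5.2}$$

For $m=2$ or $3$ there is no solution, since $1/|d|$ would be at least $\frac23$ and different from 1. For $m=0$ or $1$ the solutions are below. We use $e=9-n-d$ and $(-K_{X'})^3=A^3+\alpha A^2D$.

| $m$ | $n$ | $d$ | $\alpha$ | $e$ | $E'^3$ | $(-K_{X'})^3$ |
|---|---|---|---|---|---|---|
| 0 | 0 | −6 | 1/2 | 15 | 4 | 5/2 |
| 0 | 1 | −4 | 1 | 12 | 2 | 4 |
| 0 | 3 | −3 | 2 | 9 | 1 | 10 |
| 1 | 0 | −3 | 1 | 12 | 3/2 | 4 |
| 1 | 3 | −2 | 3 | 8 | 1/2 | 16 |

The second solution is impossible, because $M=A+D$ would be trivial on both rays. The first and third have types $\mathrm E_5$ and $\mathrm E_2$ by 2.1(2).

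In the last two, $\alpha$ is odd. So $A+\alpha D=(1+\alpha)A-\alpha E$ is Cartier, and $X'$ is Gorenstein. Claim 5.0 gives $F(X')=1$ in the three Gorenstein cases.

In the fourth solution, $Q$ is singular, since divisors over a smooth point have discrepancy $\ge2$. The divisor $E'\sim A-E$ contains the index 2 point. So the type is $\mathrm E_9$.

It remains to identify the fifth solution. Put

$$\mathfrak m_k=f'_*\mathcal O(-kE'),\qquad \mathcal R=\bigoplus\mathfrak m_k/\mathfrak m_{k+1}.$$

The ring $\mathcal R$ is a domain. For $k\ge-3$, relative vanishing gives $\dim\mathcal R_k=\chi(-kE')-\chi(-(k+1)E')$. By Riemann–Roch, this is a quadratic polynomial in $k$ plus a multiple of $(-1)^k$. Its values at $k=-3,-2,-1,0$ are $0,0,0,1$, and these determine it. Thus

$$\dim\mathcal R_k=\lfloor(k+2)^2/4\rfloor ,$$

which is the Hilbert function of a polynomial ring with weights $(1,1,2)$.

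Choose bases $x,y$ of $\mathcal R_1$ and $x^2,xy,y^2,t$ of $\mathcal R_2$. If $x,y,t$ were algebraically dependent, $\mathcal R_2$ would map $E'$ to a nondegenerate curve in $\mathbb P^3$. A general member of this system would then have at least three components. This is impossible, since the ample line bundle $\mathcal O_{E'}(-2E')$ has degree $4E'^3=2$.

Hence $\mathcal R=\mathbb C[x,y,t]$. Lifts of $x,y,t$ are regular parameters at $Q$, and the $\mathfrak m_k$ form their weight filtration. So $Y'=\operatorname{Proj}\bigoplus_{k\ge0}\mathfrak m_k$ is the weighted blow up, and the type is $\mathrm E_6$.

### Case 3. $\dim X'=2$

By (5.1), $zA^2L=AL^2+uc>0$. So $-K_{X'}$ is ample by 2.1(3), and $X'$ is $\mathbb P^2$ or $\mathbb F_{2,0}$ by 2.1(4). Accordingly,

$$\deg\Delta=12-A^2L\qquad\text{or}\qquad\deg\Delta=16-A^2L .$$

A general fiber $l$ has $A\cdot l=2$, so $u(E\cdot l)=2z$. Again there are two possibilities.

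**(a) $E\cdot l=2$ and $u=z$.** Descent outside finitely many fibers gives $D\sim f'^*H$ for a divisor $H$ on $X'$. By Lemma 4.2, $H$ is not divisible. So it is a line of $\mathbb P^2$ or a ruling of $\mathbb F_{2,0}$, and $w=d=2H^2$.

The index 2 points of $Y'$ are the points where $D$ is not Cartier. They therefore lie over singular points of $X'$, and 2.1(3) determines $m$. Now (4.4) and $A^2L=z(w+3+n)$ give:

| $X'$ | $z$ | $m$ | $h$ | $e$ | $\deg\Delta$ |
|---|---|---|---|---|---|
| $\mathbb P^2$ | 1 | 0 | 6 | $7-n$ | $7-n$ |
| $\mathbb F_{2,0}$ | 2 | 2 | 5 | $8-n$ | $8-2n$ |

Thus $n\le7$ in the first line and $n\le4$ in the second.

If $n=7$, then $f'$ is a smooth conic bundle. Since $\operatorname{Br}\mathbb P^2=0$, some divisor has degree 1 on $l$. But $N=8$, so Lemma 4.2 shows that every divisor has even degree on $l$. Hence $n\le6$.

**(b) $E\cdot l=1$ and $u=2z$.** Every curve $l'$ in $R$ has $A\cdot l'=2E\cdot l'\ge2$. So $X'=\mathbb P^2$ by 2.1(3), and $f'$ is flat. Its fibers are Cohen–Macaulay curves of $E$-degree 1 and arithmetic genus 0, hence smooth rational curves. Thus $m=0$ and $\Delta=0$.

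From $1=L^2E=z^2(25-9n-4e)$ we get $z=1$. Next,

$$12=A^2L=AL^2+2c=2+2(5+3n),$$

so $n=0$ and $e=6$. Finally $2=AL^2=A^3-12$ gives $h=10$.

### Case 4. $\dim X'=1$

Here $X'=\mathbb P^1$, and $F\equiv zD$ by Claim 5.1. So $w=d=0$, and (4.4) gives

$$(h,m)=(5,0)\ \text{or}\ (4,4),\qquad e=9-n,\qquad\deg F=A^2F=z(3+n).$$

If $m=0$, then $D$ is Cartier and descends, so $z=1$.

If $m=4$, then $2D$ descends, so $z\le2$. A member of $|D|$ lies in fibers, so it does not contain $E$ and is prime. Fibers are irreducible because $\rho(Y')=2$. If $z=1$, this member would be a whole fiber and hence Cartier, which $D$ is not. So $z=2$.

Since $\deg F\le9$, we have $e\ne0$. By Lemma 4.2, every divisor on the generic fiber is then numerically an integer multiple of the canonical class. By Tsen's theorem, every Galois invariant class on the geometric generic fiber comes from such a divisor.

In degree $\ge7$ there is an invariant class that is not such a multiple. It is $K/3$ on $\mathbb P^2$, $K/2$ on $\mathbb P^1\times\mathbb P^1$, and the sum of the $(-1)$-curves otherwise. Hence $z(3+n)\le6$, which gives the five rows of del Pezzo fibrations.

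### Case 5. $f'$ is crepant and divisorial

Here $Y'=Y$, $e=n=0$ and $D\cdot R<0$. Claim 5.0 gives $z=1$ and $h=4$. From $A^2E'=0$ we get $u=A^3=2+\frac m2$.

Since $c>0$, the image of $E'$ is a curve. Let $l$ be a component of a general fiber on the minimal resolution of the normalization of $E'$. Then $l^2=0$, and adjunction gives

$$-u(E\cdot l)=(K_Y+E')\cdot l\ge-2 .$$

So $u=2$ and $m=0$. Thus $N=1$, and $X'$ is Gorenstein with $(-K_{X'})^3=2$.

## 6. The last exclusion and the examples

**Proposition 6.0.** *In Case 1(b) we have $m\le5$.*

*Proof.* Put $U=H^0(Y',M)=H^0(X',-K_{X'})$. It has dimension $m+4$. By Claim 5.0, every nonzero element of $U$ defines a prime divisor on $X'$. Let $\sigma\in U$ be the equation of $f'(E)$.

*Step 1. A pencil in $|A|$.* The sections in $U$ that vanish on $C$ form the space $H^0(M-E')=H^0(A)$, of dimension 4. So $U|_C$ has dimension $m$, while its degree is $m-1$. Hence $C\simeq\mathbb P^1$.

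On $Y$ we have $H^1(\mathcal O(E))=0$, because $H^1(\mathcal O_Y)=0$ and $E$ is a weighted projective plane. The same holds on $Y'$, by 4.1(2) and the Leray sequences over the base of the flop. (Recall that $n=0$.)

Since $A-E'\sim E$, it follows that $H^0(A)$ maps onto the sections of

$$\mathcal N=f'_*\bigl(\mathcal O(A)/\mathcal O(A-E')\bigr),$$

and that $h^0(\mathcal N)=3$. This sheaf is a bundle of rank 2 on $C\simeq\mathbb P^1$, so it contains $\mathcal O(1)$ as a subsheaf. We obtain $s_1,s_2\in H^0(A)$ whose ratio on $E'$ is a coordinate $\tau$ of $C$.

As $h^0(D)=1$, the only member of $|A|$ containing $E$ is $E+E'$. So $s_1$ and $s_2$ are also linearly independent on $E$.

*Step 2. Relations.* Put

$$\Lambda=\{(a,b)\in U\oplus U:\ s_1a-s_2b\ \text{vanishes on }E'\text{ and on }E\}.$$

Vanishing on $E'$ means $\tau a|_C=b|_C$. This is an equation between binary forms of degree $m$, so it imposes at most $m+1$ conditions. After division by the equation of $E'$ we have a section of $A+M-E'\sim2A$. Its vanishing on $E$ imposes at most 6 more conditions, by (3.2). Hence

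$$\dim\Lambda\ge2(m+4)-(m+1)-6=m+1 .$$

For $(a,b),(a',b')\in\Lambda$, the section $ab'-a'b$ of $-2K_{X'}$ vanishes on $f'(E)$. We therefore have a linear map

$$\textstyle\bigwedge^2\Lambda\to U,\qquad(a,b)\wedge(a',b')\mapsto(ab'-a'b)/\sigma .$$

*Step 3. The count.* Suppose that $m\ge6$. The Grassmannian of 2-planes in $\Lambda$ has dimension at least $2(m-1)\ge m+4=\dim U$. So it meets the projectivized kernel of this map. We get independent pairs with $ab'=a'b$.

Each nonzero entry defines a prime divisor, so the matrix $\left(\begin{smallmatrix}a&b\\a'&b'\end{smallmatrix}\right)$ has its rows or its columns dependent over $\mathbb C$. The rows are independent, so the columns are dependent.

On $E$ we have $s_1a=s_2b$ and $s_1a'=s_2b'$, with $s_1/s_2$ nonconstant. Hence all four entries vanish on $E$, and they are constant multiples of $\sigma$. Now $ab'=a'b$ makes the rows dependent, a contradiction. ∎

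This proves that the invariants of $X$ form a row of the tables. We now construct the marked rows, mostly by running the link backwards.

**Proposition 6.1.** *Let $V$ be a 3-fold of index $\le2$ with $\rho(V)=2$, and let $S$ be a smooth del Pezzo surface in its smooth locus. Write $S$ as a blow up of $\mathbb P^2$, with line class $\lambda$ and exceptional curves $\varepsilon_1,\dots,\varepsilon_e,\varepsilon'_1,\dots,\varepsilon'_n$, where $e>0$. Assume that*

1. *$D:=-K_V-S$ is effective and nef, and is trivial on an extremal ray on which $S$ is positive;*
2. *$-K_V|_S\sim\lambda+\sum\varepsilon'_j$.*

*Then $(V,S)=(Y',E)$ for some $X$ as in the Main Theorem, with these values of $e$ and $n$.*

*Proof.* For small $t>0$, the divisor $D+tS=-(K_V+(1-t)S)$ is ample. So $V$ is log Fano, and we may run the minimal model program for $S$ [BCHM, 1.3.2]. Put $M=2D+S$. Adjunction gives

$$S|_S=-2\lambda+\sum\varepsilon_i+2\sum\varepsilon'_j,\qquad M|_S=4\lambda-\sum\varepsilon_i .$$

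By (1), $M$ is big and is positive on curves not contained in $S$. So $M$ is nef, and is trivial exactly on the $\varepsilon'_j$.

These curves have normal bundle $\mathcal O(-1)\oplus\mathcal O(-2)$. Their $S$-flip is the inverse of Francia's flip: blow up the curve, flop the negative section of the exceptional $\mathbb F_1$, and contract the resulting plane. It creates $n$ points of type $\frac12(1,1,1)$ away from $S$, and blows down the $\varepsilon'_j$ in $S$.

On the new 3-fold, $M$ is nef and is trivial only on the new curves, on which $S$ is positive. So $-K=\frac12(M+S)$ is positive on curves not contained in $S$. It restricts to $\lambda$ on $S$. The $\varepsilon_i$ are therefore exactly the curves of a flopping ray, and their normal bundles are $\mathcal O(-1)^{\oplus2}$.

After the flop, $S$ is a plane with normal bundle $\mathcal O(-2)$. Contracting it to a $\frac12(1,1,1)$-point gives a $\mathbb Q$-Fano 3-fold $X$ with $\rho=1$ and index 2. The image of a flopped curve has anticanonical degree $\frac12$, so $F(X)=\frac12$.

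Finally $H^1(V,D)=0$, since $D-K_V=M$ is nef and big. Hence $h^0(-K_X)=h^0(D)+h^0(-K_V|_S)\ge4$. ∎

**The marked rows of type $\mathrm E_1$.** Take $X'$ general in its family, and take a general $S\in|zH|$. This is a smooth del Pezzo surface of degree $zH^3=9-e-n\ge2$, lying in the smooth locus of $X'$. Consider on $S$ the class

$$C=-(z+1)K_S-\lambda-\sum\varepsilon'_j .$$

The degree of $\lambda+\sum\varepsilon'_j$ on a $(-1)$-curve is

- at most 0 on an exceptional curve;
- at most $1+n$ on a line through two of the points;
- at most $2+n$ on a conic, which occurs only for $e+n\ge5$;
- at most $3+2n$ on a cubic, which occurs only for $e+n=7$.

In every marked row the applicable bounds are at most $z+1$, so $C$ is nef. In these rows we also have $C^2=(3z+2)^2-e(z+1)^2-n(z+2)^2>0$. Nef classes on a del Pezzo surface of degree $\ge2$ are base point free, so we may take $C$ smooth and irreducible.

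Let $V$ be the blow up of $X'$ along $C$. Together with the strict transform of $S$, it satisfies the assumptions of Proposition 6.1, and $D$ is the pull back of $H$. This gives all fourteen rows.

**The row $h=6$, $N=1$.** Blow up a plane in $\mathbb P^5$. Let $H$ be the hyperplane class and $\Phi\simeq\mathbb P^2\times\mathbb P^2$ the exceptional divisor. Let $V$ be the intersection of general members of the very ample systems $|2H-\Phi|$ and $|3H-\Phi|$. Then $V$ is smooth, $\rho(V)=2$ and $-K_V=H$.

The surface $S=\Phi\cap V$ is a general complete intersection of bidegrees $(1,1)$ and $(2,1)$. By the Hilbert–Burch theorem, it is the blow up of the plane at seven general points, and $H|_S=\lambda$. The divisor $D=H-\Phi$ defines a conic bundle over $\mathbb P^2$, and $S$ has degree 2 on its fibers. Proposition 6.1 applies with $(e,n)=(7,0)$.

**The remaining three rows.** The general weighted complete intersections

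$$(5)\subset\mathbb P(1^4,2),\qquad(3,4)\subset\mathbb P(1^4,2^2),\qquad(3,3)\subset\mathbb P(1^5,2)$$

have only $\frac12(1,1,1)$-points [Fl], and their class groups are generated by $-K=\mathcal O(1)$. They have $(h,N)=(4,1)$, $(4,2)$ and $(5,1)$. The last two pairs each occur in only one row.

For the first, write the equation as $y^2x_0+yc_3(x)+c_5(x)=0$. For general $c_3$, the function $x_0$ has weight exactly $\frac32$ at the singular point. So $j=1$, while the crepant row has $j=2$. This example therefore belongs to the $\mathrm E_5$ row.

The Main Theorem is proved. ∎
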